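\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\mathds{1}}

\begin{document}

\title{Chern Classes and Characteristic Cycles of Varieties of Complexes}
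\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic determinantal variety parametrizes complexes with a single differential of bounded rank. We extend Zhang's formula for its Chern-Mather class to all varieties of complexes: the length, dimensions and ranks are arbitrary, the complexes may be circular, and the base field may have any characteristic. The class is a linear combination of integrals over products of Grassmannians, whose coefficients are Taylor coefficients of one explicit rational function.

Over $\bbC$ we also give a product formula for the generating series of the local Euler obstructions, and we determine the characteristic cycle of the intersection cohomology sheaf. This cycle is irreducible for all non-circular complexes. For circular complexes its multiplicities are ballot numbers.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $K$, an integer $p\geq1$, and a vector space $V=\bigoplus_{i\in I}V_i$ graded by $I=\bbZ/p$, with dimension vector $d\in\bbN^I$. Put $E=\bigoplus_i\Hom(V_{i-1},V_i)$. An element $x=(x_i)\in E$ is a \emph{complex} if $x^2=0$. For $r\in\bbN^I$ write
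\[
(\partial r)_i=r_i+r_{i+1},\qquad h(r)=d-\partial r,\qquad \delta=(1,\dots,1).
\]
Vectors are compared componentwise. For $h(r)\geq0$, the \emph{variety of complexes} is the cone
\[
X_r=\{x\in E : x^2=0,\ \rk x_i\leq r_i\text{ for all }i\},
\]
and $\tau_r\subset\bbP(E)$ denotes its projectivization. A general point of $X_r$ has homology of dimension $h(r)$.

Taking $p=n+2$ and $V_{n+1}=0$ gives the Buchsbaum-Eisenbud varieties of ordinary complexes $V_0\to\cdots\to V_n$, studied in \cite{Ke,DS}. Those with one map are the determinantal varieties $\tau_{m,n,k}$ of $m\times n$ matrices, $m\geq n$, of rank at most $n-k$. The cases $p=1$ and $p=2$ are square-zero matrices and pairs of matrices with $AB=0$, $BA=0$.

Zhang \cite[Theorem 4.3]{Z1} expressed the Chern-Mather class $c_M(\tau_{m,n,k})$ in characteristic $0$ by integrals over a Grassmannian. He deduced the Chern-Schwartz-MacPherson class $c_{SM}$, and showed that the intersection cohomology sheaf has irreducible characteristic cycle. His argument rests on the local Euler obstructions computed in \cite{GGR} and, in any characteristic, in \cite{Z2}. Later work treats symmetric and skew-symmetric matrices \cite{PR,Z3,LR} and cominuscule Schubert varieties \cite{MS}.

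For ordinary complexes the $c_{SM}$ classes of the rank strata are known, since the strata are quiver orbits \cite{Ri,El}. These formulas do not give the Euler obstructions, which are needed to pass to $c_M$. Fang and Reineke \cite{FR} computed the local intersection cohomology of $X_r$ for maximal $r$, and they point out that small resolutions need not exist. For $p=1$ the Euler obstructions and characteristic cycles are due to Evens and Mirkovi\'c \cite{EM}. We know of no earlier formula for $c_M(\tau_r)$ in general.

To state ours, define a polynomial $F_S$ in variables $z_i$ for each $S\subset I$. Put $F_I=1+z^\delta$. A proper subset $S$ is a union of maximal cyclic intervals $[a,b]$, and we put
\[
F_S=\prod_{[a,b]}(1+z_a+z_az_{a+1}+\cdots+z_a\cdots z_b).
\]
For $h\in\bbN^I$ let
\[
S_\ell(h)=\{i: h_i\geq\ell\},\qquad F_h=\prod_{\ell\geq1}F_{S_\ell(h)}.
\]
We write $[z^k]f$ for the coefficient of $z^k$ in a power series $f$.

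\begin{thm*}
In any characteristic, and for all $p$, $d$ and $r$,
\[
c_M(\tau_r)=\sum_{0\leq w\leq r}\left([z^{r-w}]\frac{1-z^\delta}{F_{h(r)+\delta}}\right)\Gamma_w\quad\text{in }A_*(\bbP(E)),
\]
where $\Gamma_w$ is the integral \eqref{eq:gamma} of Chern classes of universal bundles over $\prod_iG(w_i,V_i)$.
\end{thm*}

For $\tau_{m,n,k}$ only the term $w=r$ survives, and this is Zhang's formula.

After recalling the general theory in \S\ref{S:classes}, we describe the geometry of $X_r$ in \S\ref{S:complexes}. In \S\ref{S:main} we compute the Euler obstructions, prove the theorem over $\bbC$, and express $c_{SM}$ through $c_M$. In \S\ref{S:conormal} we compute the conormal cycles by an independent argument. This gives the polar degrees and extends the theorem to every $K$. In \S\ref{S:IC} we prove the following extension of \cite[Theorem 6.3]{Z1}.

\begin{thm*}
Let $K=\bbC$ and $\eta=\min h(r)$. Then
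\[
\CC(\IC_{X_r})=\sum_{j=0}^{\min r}\left(\binom{\eta+2j}{j}-\binom{\eta+2j}{j-1}\right)[T^*_{X_{r-j\delta}}E].
\]
This cycle is irreducible if and only if some $r_i$ is zero.
\end{thm*}

Examples are collected in \S\ref{S:examples}. We do not treat quiver loci with $x^2\neq0$. For those, irreducibility already fails in type $A_5$ \cite{KS}.

\section{Chern-Mather and Chern-Schwartz-MacPherson Classes}\label{S:classes}

The Chern-Mather class of a variety is the pushforward of the Chern class of the Nash tangent bundle from the Nash blow-up. This definition makes sense over any $K$.

Over $\bbC$, MacPherson \cite{Mac} constructed a homomorphism $c_*$ from constructible functions to the Chow group. It commutes with proper pushforward, defined on functions by Euler characteristics of fibers. It sends the local Euler obstruction $Eu_X$ to $c_M(X)$, and one sets $c_{SM}(X)=c_*(\ind_X)$. The function $Eu_X$ is local, equals $1$ at smooth points, and is unchanged under products with smooth varieties. In particular the Euler obstruction of a cone induces that of its projectivization.

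Let $X\subset E$ be an irreducible complex cone of positive dimension, with a Whitney stratification by conical strata $X_\alpha$. For a general linear form $\xi$,
\begin{equation}\label{eq:BLS}
Eu_X(0)=\sum_\alpha\chi\big(X_\alpha\cap\{\xi=1\}\big)\,Eu_X(X_\alpha).
\end{equation}
This is \cite[Theorem 3.1]{BLS}. The small ball that appears there can be dropped by rescaling.

Now let $K$ be arbitrary. Write $D=\dim E$ and $A_*(\bbP(E))=\bbZ[H]/(H^D)$. For a vector bundle $\calE$ and a variable $a$ put
\[
e_a(\calE)=\sum_jc_j(\calE)\,a^{\rk\calE-j}.
\]
The conormal variety $T^*_XE\subset E\times E^*$ of a cone $X$ is stable under scaling of either factor. It therefore has an equivariant class $Con_X(a,b)\in\bbZ[a,b]$, where $a$ and $b$ are the weights of $E$ and $E^*$. The coefficients of $Con_X$ are the polar degrees of $\bbP(X)$. The next lemma is a form of Piene's formula \cite{Pi}.

\begin{lemma}\label{lem:piene}
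In $A_*(\bbP(E))$ we have $c_M(\bbP(X))=(-1)^{\dim X}Con_X(H,-1-H)$.
\end{lemma}

\begin{proof}
Both sides vanish for $X=\{0\}$. Otherwise let $\pi$ be the Nash blow-up of $\bbP(X)$, and let $\calE\subset E$ be the bundle on it that extends the tangent spaces of $X$. The image of $T^*_XE$ in $\bbP(E)\times E^*$ is the birational image of the bundle $\calE^\perp$. Hence $Con_X(H,b)=\pi_*e_b(\calE^\vee)$. At $b=-1-H$ this equals $(-1)^{\dim X}\pi_*c(\calE\otimes\calO(1))$. By the Euler sequence, $c(\calE\otimes\calO(1))$ is the Chern class of the Nash tangent bundle.
\end{proof}

\section{Varieties of Complexes and the Tjurina Transform}\label{S:complexes}

\subsection{Varieties of Complexes}

The complexes with ranks exactly $r$ form an orbit $X_r^\circ$ of $G=\prod_iGL(V_i)$, with projectivization $\tau_r^\circ$. Each stabilizer is the unit group of a finite-dimensional algebra, so it is smooth and connected. We have $X_r=\bigsqcup_{s\leq r}X_s^\circ$. Over $\bbC$ this decomposition into finitely many orbits is a Whitney stratification.

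\begin{lemma}\label{lem:slice}
Let $s\leq r$ and $x\in X_s^\circ$. A neighborhood of $x$ in $X_r$ is the product of a smooth variety and the variety $X_{r-s}$ for the dimension vector $h(s)$. The point $x$ lies over the origin, and $X^\circ_{s+k}$ corresponds to $X_k^\circ$.
\end{lemma}

\begin{proof}
Choose a graded splitting $V=B\oplus L\oplus C$ with $B=\im x$ and $B\oplus L=\ker x$. Consider the open set of complexes $y$ whose component $C\to B$ is invertible. For such $y$, let $g\in G$ be the identity on $L\oplus C$ and satisfy $g(xc)=yc$ for $c\in C$. It depends only on $y|_C$.

The map $g^{-1}yg$ agrees with $x$ on $B\oplus C$. Let $\alpha,\beta,\gamma$ be its components from $L$ to $B,L,C$. A map of this shape has square zero exactly when $\beta^2=0$ and $x\gamma=-\alpha\beta$. Its ranks are then $s+\rk\beta$. Thus $y\mapsto(y|_C,\alpha,\beta)$ is the required product decomposition.
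\end{proof}

The trace pairing identifies $E^*$ with the space of endomorphisms of $V$ of degree $-1$. We need the standard normal form of a general such endomorphism.

\begin{lemma}\label{lem:generic}
Let $\mu=\min d$. For $\xi$ in a dense open set $U\subset E^*$ there is a graded $\xi$-stable decomposition $V=\bigoplus_{\ell\geq1}V^\ell$ with the following properties.
\begin{enumerate}
\item $V^\ell_i$ is a line if $i\in S_\ell(d)$, and is zero otherwise. The map $\xi\colon V_i^\ell\to V^\ell_{i-1}$ is nonzero whenever both spaces are lines.
\item $\xi^p$ acts on $V^1,\dots,V^\mu$ by distinct nonzero scalars, and by zero on $R=\bigoplus_{\ell>\mu}V^\ell$. The isomorphism class of $(R,\xi)$ does not depend on $\xi$.
\item A graded $\xi$-stable subspace of dimension vector $w$ is the sum of a stable subspace of $R$ and exactly $\min w$ of the spaces $V^1,\dots,V^\mu$.
\end{enumerate}
\end{lemma}

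\begin{proof}
Choose $v\in I$ with $d_v=\mu$. Define $U$ by two conditions: $\xi^p|_{V_v}$ has $\mu$ distinct nonzero eigenvalues, and $\xi^j|_{V_i}$ has rank $\min(d_{i-j},\dots,d_i)$ for all $i$ and $0<j<p$. These conditions are open, and the normal forms in (1) and (2) satisfy them.

For $\xi\in U$ write $V=V'\oplus R$, with $\xi$ invertible on $V'$ and nilpotent on $R$. Then $R_v=0$, and the eigenvectors of $\xi^p$ in $V_v$ generate $V^1,\dots,V^\mu$. Since $R_v=0$, the pair $(R,\xi)$ is a representation of an equioriented quiver of type $A$. It is determined by the ranks of the composites, and these are the ranks of the normal form. This proves (1) and (2).

A graded stable subspace splits along the eigenspaces of $\xi^p$, and each $V^\ell$ with $\ell\leq\mu$ is simple. Together with $R_v=0$ this gives (3).
\end{proof}

\subsection{The Tjurina Transform}

Let $h(w)\geq0$. On $G_w=\prod_iG(w_i,V_i)$ let $W_i$ and $Q_i$ be the universal sub and quotient bundles, and put
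\[
\calA_w=\bigoplus_i\Hom(Q_{i-1},W_i)\subset E.
\]
The total space of $\calA_w$ is $\hat X_w=\{(W,x):\im x\subset W\subset\ker x\}$. The projection $\nu\colon\hat X_w\to X_w$ is proper, and its fiber over a point of $X_s^\circ$ is
\begin{equation}\label{eq:fiber}
\prod_iG\big(w_i-s_i,\,h_i(s)\big).
\end{equation}
So $X_w$ is irreducible and $\nu$ is a resolution. Such resolutions go back to Kempf \cite{Ke}. As in \cite{Z1}, we call $\hat\tau_w=\bbP(\calA_w)\to\tau_w$ the \emph{Tjurina transform}.

Inside $G_w\times\bbP(E)$, the variety $\hat\tau_w$ is the zero scheme of a regular section of $(E/\calA_w)\otimes\calO(1)$. By the Euler sequence, the pushforward of $c(T\hat\tau_w)\cap[\hat\tau_w]$ to $\bbP(E)$ is therefore
\begin{equation}\label{eq:gamma}
\Gamma_w=\int_{G_w}c\Big(\bigoplus_iW_i^\vee\otimes Q_i\Big)\;e_{1+H}(\calA_w)\;e_H(E/\calA_w).
\end{equation}
This polynomial in $H$ is computed by Schubert calculus, so it does not depend on $K$. Note that $\Gamma_0=H^D=0$.

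\section{The Main Algorithm}\label{S:main}

The arguments in this section take place over $\bbC$.

\subsection{The Local Euler Obstruction}

Regard $I$ as a cycle in which edge $i$ joins the vertices $i-1$ and $i$. A \emph{matching} in $S\subset I$ is a set $J$ of edges with ends in $S$, such that $i\in J$ implies $i+1\notin J$. For $p=1$ the only matching is empty. Put
\[
M_S(t)=\sum_{J\text{ matching in }S}\ \prod_{i\in J}(-t_i),\qquad M_h=\prod_{\ell\geq1}M_{S_\ell(h)}.
\]
This splitting of $h$ into level sets is modeled on the splitting into strings in the representation theory of quantum affine $\mathfrak{sl}_2$ \cite{CP}. No result of that theory is used.

\begin{thm}\label{thm:eu}
For $s\leq r$, the value of $Eu_{X_r}$ on $X_s^\circ$ is
\[
[t^{r-s}]\,\frac{1}{M_{h(r)+\delta}}.
\]
\end{thm}

The proof uses two lemmas.

\begin{lemma}\label{lem:link}
For $\xi\in U$ and $s\neq0$ we have $\chi(X_s^\circ\cap\{\xi=1\})=-[t^s]M_d$.
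\end{lemma}

\begin{proof}
The torus in $G$ that scales each $V^\ell$ of Lemma~\ref{lem:generic} fixes $\xi$, so we may pass to its fixed points. A fixed $x\in E$ preserves every $V^\ell$. It has one coordinate for each $\ell$ and each edge with ends in $S_\ell(d)$. It is a complex exactly when, for every $\ell$, its nonzero coordinates form a matching $J_\ell$. In that case $\rk x_i$ is the number of $\ell$ with $i\in J_\ell$.

The fixed points with given matchings form a torus $(\bbC^*)^n$, where $n=\sum_is_i\geq1$. On it $\xi$ is a linear form with all coefficients nonzero. The level set $\{\xi=1\}$ is the complement of $n$ general hyperplanes in $\bbC^{n-1}$, and has Euler characteristic $(-1)^{n-1}$. Now sum over the matchings.
\end{proof}

\begin{lemma}\label{lem:inverse}
For $h,k\in\bbN^I$ with $k\neq0$,
\[
[t^k]\,\frac{M_{h+\partial k}}{M_{h+\delta}}=0.
\]
\end{lemma}

\begin{proof}
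For $p=1$ the quotient is $1$, so let $p\geq2$. We may set $t_i=0$ whenever $k_i=0$. Then $M_S$ depends only on $S\cap I'$, where $I'=\{i:(\partial k)_i\geq1\}$. Choose $v\in I'$ minimizing $h_v$.

For $\ell\leq h_v+1$, both $S_\ell(h+\partial k)$ and $S_\ell(h+\delta)$ contain $I'$. The corresponding factors cancel. The remaining level sets of $h+\delta$ miss $v$, so the remaining denominator does not involve $t_v$ or $t_{v+1}$.

Exactly $k_v+k_{v+1}-1$ of the remaining level sets of $h+\partial k$ contain $v$. Each of them contributes a factor of total degree at most $1$ in $t_v,t_{v+1}$, and the other factors involve neither variable. But $t^k$ has total degree $k_v+k_{v+1}$ in these two variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eu}]
For $h,k\in\bbN^I$ let $\epsilon_h(k)$ be the Euler obstruction at the origin of the variety $X_k$ for the dimension vector $h+\partial k$. By Lemma~\ref{lem:slice}, the value of $Eu_{X_r}$ on $X_s^\circ$ is $\epsilon_{h(r)}(r-s)$. We have $\epsilon_h(0)=1$. For $k\neq0$, formula \eqref{eq:BLS} and Lemma~\ref{lem:link} give
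\[
\sum_{0\leq s\leq k}\big([t^s]M_{h+\partial k}\big)\,\epsilon_h(k-s)=0.
\]
These equations determine $\epsilon_h$ by induction on $k$. By Lemma~\ref{lem:inverse}, the coefficients of $1/M_{h+\delta}$ satisfy them.
\end{proof}

For $p\geq2$, the series $1/M_S$ counts words in the edges of $S$ up to commutation of disjoint edges \cite{CF}. Since $S_1(h(r)+\delta)=I$, the function $Eu_{X_r}$ is then positive on all of $X_r$.

\subsection{Main Formula}

Define integers $a_h(k)$ by
\[
\sum_{k\in\bbN^I}a_h(k)z^k=\frac{1-z^\delta}{F_{h+\delta}}.
\]

\begin{thm}[Main Formula]\label{thm:main}
Over any algebraically closed field,
\begin{equation}\label{eq:main}
c_M(\tau_r)=\sum_{0\leq w\leq r}a_{h(r)}(r-w)\,\Gamma_w\quad\text{in }A_*(\bbP(E)).
\end{equation}
Over $\bbC$ one has the finer identity of constructible functions
\begin{equation}\label{eq:functions}
Eu_{X_r}=\sum_{0\leq w\leq r}a_{h(r)}(r-w)\,\nu_*\ind_{\hat X_w}.
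\end{equation}
\end{thm}

Applying $c_*$ to the projectivization of \eqref{eq:functions} gives $c_M(\tau_r)$ in the Chow group of $\tau_r$ itself. The next statement extends \cite[Corollary 4.4]{Z1}.

\begin{cor}[Main Formula II]\label{cor:csm}
Over $\bbC$,
\begin{align*}
c_{SM}(\tau_r^\circ)&=\sum_{s\leq r}\big([t^{r-s}]M_{h(s)}\big)\,c_M(\tau_s),\\
c_{SM}(\tau_r)&=\sum_{s\leq r}\Big([t^{r-s}]\frac{M_{h(s)}}{\prod_i(1-t_i)}\Big)\,c_M(\tau_s).
\end{align*}
\end{cor}

\begin{proof}
Consider the triangular matrices whose $(r,s)$ entries are $[t^{r-s}](1/M_{h(r)+\delta})$ and $[t^{r-s}]M_{h(s)}$. Their product has entries $[t^{r-s}](M_{h(s)}/M_{h(r)+\delta})$. Since $h(s)=h(r)+\partial(r-s)$, it is the identity by Lemma~\ref{lem:inverse}. Theorem~\ref{thm:eu} now gives
\[
\ind_{X_r^\circ}=\sum_{s\leq r}\big([t^{r-s}]M_{h(s)}\big)Eu_{X_s}.
\]
This implies the first formula. The second follows by summing over strata.
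\end{proof}

\subsection{Proof of the Main Theorem over $\bbC$}

We make the substitution
\[
t_i=\frac{z_i}{(1+z_{i-1})(1+z_i)},
\]
and abbreviate $\prod_i(1+z_i)^{h_i}$ to $(1+z)^h$. Then $t^k=z^k(1+z)^{-\partial k}$.

\begin{lemma}\label{lem:change}
We have
\[
M_h(t)=\frac{F_h(z)}{(1+z)^h},\qquad \det\Big(\frac{\partial\log t_i}{\partial\log z_j}\Big)=\frac{1-z^\delta}{(1+z)^\delta}.
\]
\end{lemma}

\begin{proof}
For $T\subset S$, call edge $i$ \emph{bad} if $i\in T$ and $i-1\in S\smallsetminus T$. By definition, $F_S$ is the sum of $\prod_{i\in T}z_i$ over the subsets $T$ with no bad edge. The bad edges always form a matching. The subsets for which all edges of a given matching $J$ are bad have total weight $\prod_{i\in J}z_i\prod_j(1+z_j)$, where $j$ runs over the vertices of $S$ not covered by $J$. Inclusion-exclusion gives $F_S=M_S(t)\prod_{i\in S}(1+z_i)$, and hence the first identity.

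For the second, note that
\[
d\log t_i=\frac{1}{1+z_i}\,d\log z_i-\frac{z_{i-1}}{1+z_{i-1}}\,d\log z_{i-1}.
\]
This settles $p=1$. For $p\geq2$ only the identity and one $p$-cycle contribute to the determinant, and they give the two terms in the statement.
\end{proof}

We use the Lagrange-Good formula \cite{Go} in the following form. If each $t_i/z_i$ is an invertible power series in $z$, then $[t^k]f(t)$ is the constant term in $z$ of $t^{-k}f(t)\det(\partial\log t_i/\partial\log z_j)$.

Let $s\leq r$, and take $k=r-s$, $h=h(r)$ and $f=1/M_{h+\delta}$. Since $h+\partial k=h(s)$, Theorem~\ref{thm:eu} and Lemma~\ref{lem:change} give
\begin{equation}\label{eq:euz}
Eu_{X_r}(X_s^\circ)=[z^{r-s}]\frac{(1-z^\delta)(1+z)^{h(s)}}{F_{h+\delta}}
=\sum_{s\leq w\leq r}a_h(r-w)\prod_i\binom{h_i(s)}{w_i-s_i}.
\end{equation}
The last product is the Euler characteristic of the fiber \eqref{eq:fiber}. Both sides of \eqref{eq:functions} vanish outside $X_r$, so \eqref{eq:functions} follows. Passing to $\bbP(E)$ and applying $c_*$ proves \eqref{eq:main} over $\bbC$. Other fields are treated in Corollary~\ref{cor:char}. \qed

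\section{The Conormal Cycle of $\tau_r$}\label{S:conormal}

In this section $K$ is arbitrary. Let $Fl_r$ be the variety of graded flags $B\subset N\subset V$ with $\dim B_i=r_i$ and $\dim V_i/N_i=r_{i+1}$. Put $C=V/N$, and consider the following bundles on $Fl_r$:
\begin{gather*}
\calB=\bigoplus_i\Hom(C_{i-1},B_i)\subset E,\qquad \calC=\bigoplus_i\Hom(C_i,B_i),\\
\calT=\{y\in E: yV\subset N,\ yN\subset B,\ yB=0\}.
\end{gather*}

\begin{thm}\label{thm:con}
Let $\eta=\min h(r)$. Then
\[
\int_{Fl_r}e_a(E/\calB)\,e_b(\calT^\vee)\,e_{a+b}(\calC)=\sum_{j=0}^{\min r}\frac{(\eta+2j)!}{j!\,j!\,\eta!}\,Con_{X_{r-j\delta}}(a,b).
\]
\end{thm}

For ordinary complexes $\min r=0$, so the coefficients of this one integral are the polar degrees of $\tau_r$. Over $\bbC$ its value at $a=b=1$ is then the generic Euclidean distance degree \cite[Theorem 5.4]{DHOST}. For a single map $\calC=0$, and the computation reduces to the one on the Nash blow-up in \cite{Z2}.

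\begin{proof}
Since stabilizers are smooth, the tangent space of an orbit at $x$ is $[\operatorname{Lie}G,x]$. The conormal space is therefore $\{\xi\in E^*:x\xi=\xi x\}$.

The bundle $\calT^\perp\subset E^*$ consists of the $\xi$ that preserve $B$ and $N$. On the total space of $\calB\oplus\calT^\perp$, the commutator $x\xi-\xi x$ is a section of $\calC$ of weight $a+b$. Let $Y$ be its zero scheme. With $h=h(r)$ one counts
\begin{equation}\label{eq:dim}
\dim X_r=\dim Fl_r+\rk\calB=\rk\calT+\rk\calC=\sum_i\big(r_i^2+r_ir_{i+1}+h_i(r_i+r_{i+1})\big).
\end{equation}
So $Y$ has expected dimension $D$, and every component has dimension at least $D$.

\emph{The components of $Y$.} An element $x\in\calB$ is a family of maps $\bar x_i\colon C_{i-1}\to B_i$ between spaces of dimension $r_i$. The locus where they have coranks $k_i$ is irreducible, of codimension $\sum k_i^2$. For fixed $x$, the commutator is linear in $\xi$. Its $i$th component is $\bar x_i\xi'-\xi''\bar x_{i+1}$, where $\xi'\colon C_i\to C_{i-1}$ and $\xi''\colon B_{i+1}\to B_i$ are induced by $\xi$. All these induced maps can be chosen independently. The cokernel of the linear map is thus
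\begin{equation}\label{eq:coker}
\bigoplus_i\Hom(\ker\bar x_{i+1},\coker\bar x_i).
\end{equation}
Hence the part $Y_k$ of $Y$ over this locus is irreducible, of dimension
\[
D-\sum_ik_i^2+\sum_ik_ik_{i+1}=D-\frac12\sum_i(k_i-k_{i+1})^2.
\]
It follows that $Y$ has pure dimension $D$, and that its components are the closures of the $Y_{j\delta}$ with $0\leq j\leq\min r$. In particular the integral in the theorem is the equivariant pushforward of $[Y]$ under the proper map $Y\to E\times E^*$.

\emph{The degrees.} The set $Y_{j\delta}$ maps to the conormal bundle of $X^\circ_{r-j\delta}$. Let $(x,\xi)$ be a general point of that bundle. The homology $L=\ker x/\im x$ has dimension vector $h+2j\delta$. By splitting the complex, one sees that every endomorphism of $L$ of degree $-1$ is induced by a conormal vector. So Lemma~\ref{lem:generic} applies to $\xi$ acting on $L$, with $\mu=\eta+2j$.

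The fiber of $Y$ over $(x,\xi)$ consists of the $\xi$-stable flags in $L$ whose first and last subquotients have dimension vector $j\delta$. By Lemma~\ref{lem:generic}(3) there are $(\eta+2j)!/(j!\,j!\,\eta!)$ of them. For each one, the spectra of $\xi^p$ on the three subquotients are pairwise disjoint. Such a flag has no nonzero stable first-order deformation, so the fiber is reduced. This number is therefore the degree of $Y_{j\delta}$ over the conormal bundle.

\emph{The multiplicities.} It remains to show that $Y$ is smooth at these points. Varying $\xi$ gives all of $\calC$ except the cokernel \eqref{eq:coker}. Varying $x$ induces the map $\varphi\mapsto\varphi\xi-\xi\varphi$ from $\bigoplus_i\Hom(\ker\bar x_i,\coker\bar x_i)$ to \eqref{eq:coker}. Both spaces have dimension $pj^2$. An element of the kernel intertwines $\xi^p$ on $\ker\bar x=\ker x/N$ and on $\coker\bar x=B/\im x$. The spectra are disjoint, so the element is zero. Thus the section has surjective differential, and every component of $Y$ has multiplicity $1$.
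\end{proof}

\begin{cor}\label{cor:char}
The class $c_M(\tau_r)\in\bbZ[H]/(H^D)$ does not depend on $K$. Hence \eqref{eq:main} holds in every characteristic.
\end{cor}

\begin{proof}
The integrals in Theorem~\ref{thm:con} do not depend on $K$, and they determine $Con_{X_r}$ by induction on $\min r$. Apply Lemma~\ref{lem:piene}. The right side of \eqref{eq:main} does not depend on $K$ either.
\end{proof}

\section{The Characteristic Cycle of the Intersection Cohomology Sheaf}\label{S:IC}

Let $K=\bbC$, and write $\CC(\IC_{X_r})=\sum_{s\leq r}m_{r,s}[T^*_{X_s}E]$.

\subsection{The Fourier Transform}

We use the Fourier transform $\Phi$ from monodromic complexes on $E$ to monodromic complexes on $E^*$. It has the following properties \cite{Br}.
\begin{enumerate}
\item With the usual shift, it is an equivalence that preserves perverse sheaves.
\item For $P$ perverse, the multiplicity of $T_0^*E$ in $\CC(P)$ is the generic rank of $\Phi P$.
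\item Let $\calA$ be a subbundle of the trivial bundle $E$ on a smooth projective variety. Up to shift, $\Phi$ takes the direct image of $\bbC_\calA$ on $E$ to the direct image of $\bbC_{\calA^\perp}$ on $E^*$.
\end{enumerate}
The use of $\Phi$ to pass to Grassmannians of subrepresentations follows Nakajima \cite{Na}. See also \cite{He} for singular supports on cyclic quivers.

\subsection{The Microlocal Multiplicities}

\begin{thm}\label{thm:cc}
Let $\eta=\min h(r)$. If $s=r-j\delta$, then
\[
m_{r,s}=\binom{\eta+2j}{j}-\binom{\eta+2j}{j-1}.
\]
For all other $s$, $m_{r,s}=0$.
\end{thm}

\begin{proof}
By the Dubson-Kashiwara index formula, the stalk Euler characteristic of the perverse sheaf $\IC_{X_r}$ is $\sum_s(-1)^{\dim X_s}m_{r,s}Eu_{X_s}$. By Lemma~\ref{lem:slice}, $m_{r,s}$ therefore equals $m_{r-s,0}$ for the dimension vector $h(s)$. If $s=r-j\delta$, then $\min h(s)=\eta+2j$.

So it suffices to prove the following for arbitrary $d$, with $\mu=\min d$: the generic rank of $\Phi\IC_{X_w}$ is $\binom\mu j-\binom\mu{j-1}$ if $w=j\delta$, and is zero if $w$ is not a multiple of $\delta$.

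Put $\calK_w=R\nu_*\bbC_{\hat X_w}$. By the decomposition theorem \cite{BBD} and the connectedness of stabilizers, $\calK_w$ is a sum of shifts of sheaves $\IC_{X_u}$ with $u\leq w$, and $\IC_{X_w}$ occurs. We have $\calA_w^\perp=\{\xi:\xi W\subset W\}$. Up to shift, the stalk of $\Phi\calK_w$ at $\xi$ is thus the cohomology of the variety of $\xi$-stable $W\in G_w$.

Over the set $U$ of Lemma~\ref{lem:generic}, the nonzero eigenvalues of $\xi^p$ form a covering of degree $\mu$. Its monodromy group is the full symmetric group $\mathfrak S_\mu$, as one sees by taking companion matrices for $\xi^p|_{V_v}$. For $0\leq j\leq\mu/2$, let $\calL_j$ be the irreducible local system attached to the partition $(\mu-j,j)$. It has rank $\binom\mu j-\binom\mu{j-1}$. By Young's rule, the local system of $j$-element sets of eigenvalues is $\calL_0\oplus\cdots\oplus\calL_j$.

Let $j=\min w$, so that $2j\leq\mu$. By Lemma~\ref{lem:generic}(3), a stable $W$ amounts to a set of $j$ eigenvalues and a stable subspace of $R$ of dimension vector $w-j\delta$. Since $(R,\xi)$ has constant isomorphism type, the latter subspaces form a fiber bundle over $U$. Its structure group is the automorphism group of $(R,\xi)$, which is connected and so acts trivially on cohomology. Hence every cohomology sheaf of $\Phi\calK_w|_U$ is a sum of copies of $\calL_0\oplus\cdots\oplus\calL_j$. As $\Phi\IC_{X_w}$ is simple, we conclude:
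\begin{equation}\label{eq:bound}
\Phi\IC_{X_w}|_U\text{ is zero, or is }\calL_i[D]\text{ for some }i\leq\min w.
\end{equation}

Now fix $j\leq\mu/2$. The complex $\Phi\calK_{j\delta}|_U$ is a shift of $\calL_0\oplus\cdots\oplus\calL_j$. So $\Phi\IC_{X_u}|_U=\calL_j[D]$ for some $u\leq j\delta$. By \eqref{eq:bound} we have $j\leq\min u$, which forces $u=j\delta$. Finally, a simple perverse sheaf that is nonzero on $U$ is determined by its restriction to $U$. So $\Phi\IC_{X_w}|_U=0$ whenever $w$ is not a multiple of $\delta$.
\end{proof}

All the displayed multiplicities are positive, so the cycle is irreducible exactly when $\min r=0$. The characteristic cycle of $\IC_{\tau_r}$ on $\bbP(E)$ has the same multiplicities, with the term $s=0$ omitted. For ordinary complexes it follows that Theorem~\ref{thm:eu} also gives, up to the sign $(-1)^{\dim X_r}$, the stalk Euler characteristics of $\IC_{X_r}$.

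\section{Examples and Observations}\label{S:examples}

\subsection{Determinantal Varieties}

Take $p=3$, $d=(m,n,0)$ with $m\geq n$, and $r=(0,n-k,0)$. After transposition, $\tau_r=\tau_{m,n,k}$. We may set $z_0=z_2=0$. Every level set of $h(r)+\delta$ that contains $1$ also contains $0$, so $F_{h(r)+\delta}=1$. The Main Formula becomes
\begin{equation}\label{eq:det}
c_M(\tau_{m,n,k})=\int_{G(k,n)}c(S^\vee\otimes Q)\,e_{1+H}(Q^\vee)^m\,e_H(S^\vee)^m,
\end{equation}
where $S$ and $Q$ are the universal bundles. Expanding in powers of $H$ gives \cite[Theorem 4.3]{Z1}. Theorem~\ref{thm:eu} gives the known Euler obstructions $[t^i](1-t)^{-k-1}=\binom{k+i}{i}$.

In this case the integrals for all $k$ can be evaluated together. We use the Vandermonde expansion familiar from Macdonald's operators \cite[VI.3]{Md}.

\begin{prop}
Modulo $H^{mn}$,
\[
\sum_{k=0}^{n-1}u^kc_M(\tau_{m,n,k})=\det\Big([y^i]\big(u(H-y)^m(y-1)^j+(1+H-y)^my^j\big)\Big)_{0\leq i,j<n}.
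\]
\end{prop}

\begin{proof}
Let $\Delta$ be the Vandermonde determinant in $y_1,\dots,y_n$. By torus localization, the integral in \eqref{eq:det} is the value at $y=0$ of the polynomial
\[
\sum_{|J|=k}\frac{\Delta(y-\ind_J)}{\Delta(y)}\prod_{i\in J}(H-y_i)^m\prod_{i\notin J}(1+H-y_i)^m.
\]
Multiply by $u^k$ and sum over $0\leq k\leq n$. By multilinearity the result is $\det(f_j(y_i))/\Delta(y)$, where $f_j(y)=u(H-y)^m(y-1)^j+(1+H-y)^my^j$. Its value at $y=0$ is $\det([y^i]f_j)$. The term $k=n$ contributes $u^nH^{mn}$.
\end{proof}

\subsection{Ordinary Complexes}

Correction terms appear already for complexes $K\to K^2\to K^2$ with ranks $(r_1,r_2)=(1,1)$. Here $(h_0,h_1,h_2)=(0,0,1)$, and the rational function reduces to $1/(1+z_2)$. In $\bbP^5$ we find
\begin{align*}
c_M(\tau_r)=\Gamma_{(1,1)}-\Gamma_{(1,0)}&=(3H^2+8H^3+10H^4+8H^5)-(H^4+2H^5)\\
&=3H^2+8H^3+9H^4+6H^5.
\end{align*}
This can be checked directly, since $\tau_r$ is the Segre variety $\bbP^1\times\bbP^2$.

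For exact ordinary complexes we have $h(r)=0$. With $k=r-s$, formula \eqref{eq:euz} gives
\[
Eu_{X_r}(X_s^\circ)=\prod_i\binom{k_i+k_{i+1}}{k_i}.
\]
This is the value at $q=1$ of the Poincar\'e polynomial found in \cite{FR}, as Theorem~\ref{thm:cc} requires.

\subsection{Circular Complexes}

For square-zero $d\times d$ matrices of rank at most $r$, the Main Formula reads
\[
c_M(\tau_r)=\sum_{j=0}^r\Big([z^j]\frac{1-z}{(1+z)^{d-2r+1}}\Big)\Gamma_{r-j}.
\]
Here $M_h=1$, so $Eu_{X_r}$ vanishes outside $X_r^\circ$, in agreement with \cite{EM}.

For pairs with $AB=0$ and $BA=0$ we have $M_{h(r)+\delta}=(1-t_0-t_1)^{\eta+1}$. With $k=r-s$, the Euler obstructions are the trinomial coefficients
\[
Eu_{X_r}(X_s^\circ)=\frac{(\eta+k_0+k_1)!}{\eta!\,k_0!\,k_1!}.
\]

\end{document}
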